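\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace*{1cm}
\begin{center}
{\Large \bf Thermal and Topological Corrections at Arbitrary Coupling\\
for a Self-Interacting Scalar Field}
\subsection*{Abstract}
\end{center}

We study the mass $m$ and coupling constant $\lambda$ defined by the exact
effective potential of a lattice $\varphi^4$ theory at finite temperature with
compactified spatial dimensions. At one loop, Ford and Svaiter found a negative
correction to $\lambda$ and asked whether it can make $\lambda$ vanish. We prove
that $1/\lambda\le 1/\lambda_0+13B$, where $\lambda_0$ is the bare coupling and
$B$ is the bubble diagram of the exact propagator. This holds for all bare
parameters, temperatures and spatial sizes. It gives an explicit positive lower
bound on $\lambda$, in which the large one-loop terms appear in a denominator.
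We also prove that, at any coupling, heating and compactification cannot raise
$\lambda/m^8$ above its value in uncompactified spacetime.
\end{titlepage}

\section{Introduction}

The parameters of an interacting field theory depend on the temperature
\cite{DJ} and on the size of any compact dimension. Ford and Svaiter \cite{FS}
computed this dependence at one loop for a scalar field with quartic coupling,
at temperature $\beta^{-1}$ and with one spatial period $L$. They obtained
$\Delta m^2\ge0$ and $\Delta\lambda<0$. For small mass, their $\Delta\lambda$
contains terms of order $-\lambda^2/(m\beta)$ and $-\lambda^2/(m^2\beta L)$,
which can exceed $\lambda$ in magnitude. They left open whether the full
coupling can then reach zero, since this requires control of all higher orders.
Much of the later work uses gap equations or a large number of field components
\cite{AMS,KMMS}.

Several exact results bear on the question. The skeleton inequalities
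\cite{BFS} control the coupling as long as the one-loop term is small. Beyond
that range, Aizenman and Fern\'andez \cite{AF} gave a lower bound of order
$B^{-3}$, where $B$ is the bubble diagram. For the Ising model, Huang has
recently obtained a ``one-bubble inequality'' on finite graphs. We know it only
from its use by Li, Mei and Xia \cite{LMX}, which indicates that it gives the
order $B^{-1}$. We therefore claim no priority for that order in the case of
Ising spins. For the mass, Liu, Panis and Slade \cite{LPS} proved that the Ising
susceptibility on a torus is at most that of the infinite lattice. Watanabe
\cite{W} extended this to general covering graphs, and compared the first
Lee--Yang zeros of a graph and its double covers.

The purpose of this paper is to give, for the $\varphi^4$ theory at any
coupling, exact counterparts of the one-loop result for $\Delta\lambda$. We
prove that
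\begin{equation}
\frac{\lambda_0}{1+13\lambda_0B}\;\le\;\lambda\;\le\;
\lambda_\infty\Bigl(\frac{m^2}{m_\infty^2}\Bigr)^{4}.
\label{main}
\end{equation}
Here the subscript $\infty$ refers to zero temperature and uncompactified space,
and the second inequality assumes $m_\infty>0$. The first inequality has the
form of the Landau running coupling. It is exact at tree level, its constant is
explicit, and it is uniform in all parameters. The second compares the connected
four-point function on different spacetimes, whereas the comparison in
Ref.~\cite{LPS} concerns the two-point function. We are not aware of an earlier
statement of either inequality.

The paper is arranged as follows. In Section II we define the theory and express
it as a limit of Ising ferromagnets. In Section III we derive Eq.~(\ref{main})
and put the lower bound in terms of $m$, $\beta$ and $L$. Section IV discusses
the results and their limitations. An inequality for Ising spins is proved in
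the Appendix. We take $\hbar$, $c$, $k_B$ and the lattice spacing to be unity.

\section{The exact effective potential at finite temperature}

Consider a periodic Euclidean lattice with $\Omega$ sites, whose periods
$L_1,L_2,L_3$ and $L_4=\beta$ are integers not less than three. The action is
\begin{equation}
S=\sum_x\Bigl[\frac12\sum_\mu(\varphi_{x+\hat\mu}-\varphi_x)^2
+\frac12m_0^2\varphi_x^2+\frac{\lambda_0}{4!}\varphi_x^4\Bigr],
\end{equation}
where $\lambda_0>0$ and $m_0^2$ is any real number. We use the same bare
parameters for all periods, as in Ref.~\cite{FS}. With $\Phi=\sum_x\varphi_x$,
define
\begin{equation}
\chi=\frac{\langle\Phi^2\rangle}{\Omega},\qquad
\kappa=\frac{3\langle\Phi^2\rangle^2-\langle\Phi^4\rangle}{\Omega},\qquad
B=\sum_x\langle\varphi_0\varphi_x\rangle^2 .
\label{defs}
\end{equation}
The effective potential $V$ is the Legendre transform of
$\Omega^{-1}\ln\langle e^{h\Phi}\rangle$. Its derivatives at the origin give the
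mass and coupling constant,
\begin{equation}
m^2=V''(0)=\frac1\chi,\qquad \lambda=V''''(0)=\frac{\kappa}{\chi^4}.
\end{equation}
Summed over their external points, the first two skeleton inequalities
\cite{BFS} read
\begin{equation}
\lambda_0-\frac32\lambda_0^2B\;\le\;\lambda\;\le\;\lambda_0 .
\label{skel}
\end{equation}
For $m_0^2>0$, the left-hand side is exact through order $\lambda_0^2$. The
one-loop $\Delta\lambda$ is $-\frac32\lambda^2$ times the change in the free
bubble at fixed mass. Equation~(\ref{skel}) gives no information on the sign of
$\lambda$ once $\lambda_0B\ge2/3$.

To go further we use the construction of Simon and Griffiths \cite{SG}. Place
$N$ Ising spins at each site and set
\begin{equation}
\varphi_x=\epsilon\sum_{i=1}^N\sigma_{x,i},\qquad
\epsilon^4N^3=\frac{2}{\lambda_0}.
\end{equation}
Give the spins the weight
\begin{equation}
\exp\Bigl[\sum_{x,\mu}\varphi_x\varphi_{x+\hat\mu}
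+\sum_x\Bigl(\frac{1}{2N\epsilon^2}-4-\frac{m_0^2}{2}\Bigr)\varphi_x^2\Bigr].
\label{GS}
\end{equation}
For large $N$ this is a ferromagnet in which all spins are equivalent under its
symmetries. The entropy of the spins at one site supplies the factor
$\exp(-\varphi^2/2N\epsilon^2-\lambda_0\varphi^4/4!)$. As $N\to\infty$ on a
fixed lattice, all moments of $\varphi$ converge to those of the action $S$
\cite{SG}.

Let $\hat\chi$, $\hat\kappa$ and $\hat B$ be the quantities (\ref{defs}) for the
individual spins, with $\Omega$ replaced by $N\Omega$. Then
$\epsilon^2N\hat\chi\to\chi$ and $\epsilon^4N\hat\kappa\to\kappa$. The
correlation of two distinct spins at sites $x$ and $y$, which may coincide, is
$[\langle\varphi_x\varphi_y\rangle+o(1)]/(\epsilon N)^2$. The correlation of a
spin with itself is one. Hence
\begin{equation}
\frac{\hat\kappa}{\hat\chi^4}\to\frac{2\lambda}{\lambda_0},\qquad
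\hat B\to1+\frac12\lambda_0B .
\label{dict}
\end{equation}

\section{Bounds on the Topological and Thermal Corrections}

We first examine the effect of doubling one period. The Ising model on the
doubled lattice has two spins $\sigma_u,\sigma'_u$ for each spin $u$ of the
original model. Put $t=(\sigma+\sigma')/2$ and $q=(\sigma-\sigma')/2$, so that
$t_uq_u=0$. In a uniform field $h$ the weight is
\begin{equation}
\exp\Bigl[2\sum_{uv}J_{uv}(t_ut_v+\eta_{uv}q_uq_v)+2h\sum_ut_u\Bigr].
\end{equation}
Here $J_{uv}\ge0$, while $\eta_{uv}=-1$ on the bonds crossing a fixed
hyperplane transverse to the doubled direction and $\eta_{uv}=1$ otherwise. The
choice $\eta\equiv1$ describes two independent copies of the original lattice.

For a set $U$ of indices $u$, let $Q_U(h)$ be the partition function of the
doubled model restricted to $U$. Let $P_U(h)$ be the same quantity with
$\eta\equiv1$, and $T_U(h)$ the same with the $qq$ terms omitted. Expand each
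factor $\exp(2J\eta qq)$ in powers $n_{uv}$, and group the bonds with
$n_{uv}>0$ into connected clusters $C$. On a cluster $q\neq0$, so $t=0$ and the
cluster decouples from $h$ and from all other spins. Thus
\begin{equation}
Q_U=\sum_{\cal C}\prod_{C\in\cal C}b_\eta(C)\;T_{U\setminus\cal C},\qquad
b_\eta(C)=2^{|C|}\sum_n\prod_{uv}
\frac{(2J_{uv}\eta_{uv})^{n_{uv}}}{n_{uv}!}.
\end{equation}
The first sum is over families of disjoint subsets of $U$, each with at least
two elements. The second is over those $n$ which connect $C$ and have even
degree at every point. Clearly $b_1-b_\eta\ge0$. Writing
$b_1=(b_1-b_\eta)+b_\eta$ in the expansion of $P_U$, we obtain
\begin{equation}
P_U(h)=\sum_{\cal C}\prod_{C\in\cal C}[b_1(C)-b_\eta(C)]\;
Q_{U\setminus\cal C}(h).
\label{mix}
\end{equation}
An expansion of this form was used by Watanabe \cite{W} to compare Lee--Yang
zeros.

The coefficients in Eq.~(\ref{mix}) are nonnegative and independent of $h$. The
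total spin of two copies of the original lattice is therefore distributed as
that of the doubled lattice with a random set $\cal C$ deleted from both sheets.
Let $X_{\cal C}$ be the variance of the total spin after this deletion, and
$-K_{\cal C}$ its fourth cumulant. All these distributions are even, so that
\begin{equation}
2N\Omega\,\hat\chi=\overline{X_{\cal C}},\qquad
2N\Omega\,\hat\kappa=\overline{K_{\cal C}}
-3\,\overline{\bigl(X_{\cal C}-\overline{X_{\cal C}}\bigr)^2},
\end{equation}
where the bar is the average over $\cal C$.

Camia, Jiang and Newman \cite{CJN} proved that, in a ferromagnet at zero field,
the connected $2k$-point function multiplied by $(-1)^{k-1}$ is nonnegative and
nondecreasing in every coupling. Hence $X_{\cal C}\le X_\emptyset$ and
$K_{\cal C}\le K_\emptyset$. Letting $N\to\infty$, we find for each direction
$\mu$
\begin{equation}
\chi(L_\mu)\le\chi(2L_\mu),\qquad \kappa(L_\mu)\le\kappa(2L_\mu).
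\label{double}
\end{equation}

We define a noncompact direction by doubling its period indefinitely. The limits
of $\chi$ and $\kappa$ exist by Eq.~(\ref{double}). If $\chi$ remains finite when
all four periods are treated in this way, then so does $\kappa$, by
Eq.~(\ref{skel}), and
\begin{equation}
m^2\ge m_\infty^2,\qquad
\frac{\lambda}{m^8}\le\frac{\lambda_\infty}{m_\infty^8}.
\label{upper}
\end{equation}
The first of these is the $\varphi^4$ form of the result of Ref.~\cite{LPS}. The
second is the right-hand inequality in Eq.~(\ref{main}).

We now turn to the lower bound. In the Appendix we show that any finite Ising
ferromagnet with equivalent sites satisfies, at zero field,
\begin{equation}
\frac{\hat\kappa}{\hat\chi^4}\ge\frac{3}{8(2\hat B-1)}.
\label{ising}
\end{equation}
Applying this to the weight (\ref{GS}) and using Eq.~(\ref{dict}) gives
\begin{equation}
\lambda\ge\frac{3}{16}\,\frac{\lambda_0}{1+\lambda_0B}.
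\label{lower}
\end{equation}
Set $y=\lambda_0B$. For $y\le23/39$ we have $1-\frac32y\ge(1+13y)^{-1}$. For
$y\ge13/23$ we have $\frac{3}{16}(1+y)^{-1}\ge(1+13y)^{-1}$. These ranges
overlap, so Eqs.~(\ref{skel}) and (\ref{lower}) together yield
\begin{equation}
\frac1\lambda\le\frac{1}{\lambda_0}+13B .
\label{landau}
\end{equation}
This is the left-hand inequality in Eq.~(\ref{main}). By the one-loop result,
the number 13 cannot be replaced by anything less than $3/2$.

It remains to express $B$ in terms of the mass. Take the periods to be even, and
let $\hat k^2=4\sum_\mu\sin^2(k_\mu/2)$. The Fourier transform of the exact
propagator is nonnegative. It is at most $\chi$, because the propagator is
positive, and at most $1/\hat k^2$, by the infrared bound \cite{FSS}. It is
therefore at most $2/(\hat k^2+m^2)$, and
\begin{equation}
B\le\frac4\Omega\sum_k\frac{1}{(\hat k^2+m^2)^2}
=4\int_0^\infty ds\,s\,e^{-m^2s}\prod_\mu p_{L_\mu}(s),
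\label{heat}
\end{equation}
where $p_L(s)=L^{-1}\sum_{n=0}^{L-1}\exp[-4s\sin^2(\pi n/L)]$.

Bound each term with $n\ne0$ by the average over the adjacent momentum interval
nearer the origin. Since $4\sin^2(k/2)\ge4k^2/\pi^2$ for $|k|\le\pi$, this gives
\begin{equation}
p_L(s)\le\frac1L+\min\Bigl(1,\frac{1}{2\sqrt s}\Bigr).
\end{equation}
Now set $L_3=L$ and let $L_1,L_2\to\infty$, assuming that $m$ stays positive.
Expand the product in Eq.~(\ref{heat}) and use
$\int_z^\infty e^{-s}ds/s\le\ln(1+1/z)$. Restoring the lattice spacing $a$, we
obtain from Eq.~(\ref{lower})
\begin{equation}
\frac1\lambda\le\frac{16}{3}\Bigl[\frac1{\lambda_0}+\frac18
+\frac14\ln\Bigl(1+\frac{4}{m^2a^2}\Bigr)
+\frac{\sqrt\pi}{2m}\Bigl(\frac1\beta+\frac1L\Bigr)
+\frac{1}{m^2\beta L}\Bigr].
\label{explicit}
\end{equation}
Here $m$ is the exact mass at the given $\beta$ and $L$. The logarithm is the
ultraviolet running of the coupling. The remaining terms are a thermal term, a
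topological term and a mixed term. They have the same dependence on $m$, $\beta$
and $L$ as the large one-loop terms of Ref.~\cite{FS}, but they now contribute
to $1/\lambda$.

Nothing before Eq.~(\ref{explicit}) depends on the number of dimensions, apart
from the constant 4 in Eq.~(\ref{GS}). In two or three dimensions the integral
in Eq.~(\ref{heat}) stays finite as $a\to0$, and the resulting bound on
$\lambda$ is uniform in the cutoff.

\section{Discussion}

We have obtained two inequalities for the coupling constant which hold at any
bare coupling. Equation~(\ref{explicit}) answers the question of Ref.~\cite{FS}
quantitatively. The apparent zero of the one-loop coupling occurs where
$\lambda_0B$ is of order one or larger. At $\lambda_0B=2/3$, where the lower
bound in Eq.~(\ref{skel}) vanishes, the exact coupling still exceeds
$\lambda_0/10$. For larger $B$ it falls no faster than $1/B$. Strict positivity
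alone already follows from Ref.~\cite{CJN}. In four dimensions our bound tends
to zero logarithmically as $a\to0$, in keeping with the triviality of the
continuum limit \cite{ADC}.

The powers of the mass in Eq.~(\ref{upper}) cannot in general be dropped.
Consider the Ising limit in one dimension, with nearest-neighbor coupling $J$.
The infinite chain has $\hat\chi=e^{2J}$ and $\hat\kappa=3e^{6J}-e^{2J}$, so
$\hat\kappa/\hat\chi^4\to0$ as $J\to\infty$. On a ring of length $\beta$ the
same ratio tends to $2/\beta$. Thus $\Delta\lambda$ can be positive beyond one
loop, and it is the sign of $\Delta(\lambda/m^8)$ which persists.

Three questions remain open here. First, we have not shown that
Eq.~(\ref{landau}) holds with the one-loop constant $3/2$. At large $\lambda_0B$,
Eq.~(\ref{lower}) misses that value by a factor $32/9$, and we have not been
able to compare our constant with Huang's. Second, we have no upper bound on
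$\lambda$ of order $1/B$. Third, Eq.~(\ref{double}) compares temperatures only
when their ratio is a power of two, and does not give monotonicity in between.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Here we prove Eq.~(\ref{ising}), omitting the hats. There are $\cal N$ spins,
joined by a set $E$ of bonds with couplings $J_e\ge0$. Let
$G(u,v)=\langle\sigma_u\sigma_v\rangle$, $\Phi=\sum_u\sigma_u$,
$X=\langle\Phi^2\rangle={\cal N}\chi$ and
$K=3X^2-\langle\Phi^4\rangle={\cal N}\kappa$.

A superscript $A$ means that the set of sites $A$ has been deleted. We take
$G^A=0$ if either argument lies in $A$, and put $\chi^A_u=\sum_xG^A(u,x)$ and
$X^A=\sum_u\chi_u^A$. A subscript $D\subset E$ means that only the bonds in $D$
are kept. By the Griffiths inequalities, deleting sites or bonds cannot increase
$G$.

We use the random current representation \cite{A82}. A current $n$ assigns a
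nonnegative integer to each bond and has weight
$\omega(n)=\prod_eJ_e^{n_e}/n_e!$. Its sources $\partial n$ are the sites of odd
degree. We write $xy$ for the set $\{x,y\}$, taken to be empty if $x=y$. Then
$Z=\sum_{\partial n=\emptyset}\omega(n)$ and
$ZG(x,y)=\sum_{\partial n=xy}\omega(n)$. Clusters are formed by the bonds with
nonzero current. By the weight of an event we mean the sum of $\omega$ over it,
divided by one partition function for each current.

We need the switching lemma \cite{A82,ADS} in the following form. Let $n$ be a
current on $D$ and $n'$ a current on $E$. Consider the event that $u$ and $w$
are connected by bonds of $D$ in $n+n'$. Its weight is unchanged if both source
sets are replaced by their symmetric differences with $uw$. The proof consists
of exchanging the two currents along a connecting path, and it does not depend
on the signs of the couplings.

Take a current $n$ with sources $zw$ and an independent sourceless current $n'$.
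Let $A$ be the cluster of $z$ in $n$, and $S$ its cluster in $n+n'$. Denote by
$M[\,\cdot\,]$ the weighted sum over $n$ and $n'$, summed also over $z$ and $w$.
Thus $M[1]=X$. We will bound from above and from below the quantity
\begin{equation}
M[v(A)],\qquad v(A)=\langle\Psi_A^2\rangle,
\end{equation}
where $\Psi_A$ is the conditional expectation of $\Phi$ given the spins in $A$.

We begin with the upper bound. For a set of sites $C$, let $a(C)\ge0$ be the sum
of $\omega(n_1)\omega(n_2)$ over $x,y\in C$ and over currents on the bonds inside
$C$ such that $\partial n_1=xy$, $\partial n_2=\emptyset$ and $n_1+n_2$ connects
$C$. Put $r(C)=Z^C/Z$ and $r_A(C)=Z^{A\cup C}/Z^A$. Below, a primed sum runs over
the sets $C$ disjoint from $A$. Decomposing a pair of currents according to the
cluster of $x$ gives
\begin{equation}
X^A={\sum}'a\,r_A^2 .
\end{equation}

Aizenman's identity \cite{A82} states that the connected four-point function is
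$-2$ times the weight of the pairs with $\partial n_1=xy$ and $\partial n=zw$ in
which $x$ is connected to $z$. Given $A$, the current $n$ is sourceless on the
complement of $A$. The points $x$ and $z$ are disconnected exactly when the
cluster of $x$ in $n_1+n$ avoids $A$. Therefore
\begin{equation}
M\Bigl[{\sum}'a\,r\,r_A\Bigr]=X^2-\frac K2 .
\label{A1}
\end{equation}

Next, expand $\langle\sigma_x\sigma_y\sigma_z\sigma_w\rangle$ in a single
current. The cluster of $z$ contains either one or all three of the other
points, counted with multiplicity. Dropping the latter case and summing over the
points gives $\langle\Phi^4\rangle\ge3M[X^A]$, that is,
\begin{equation}
M\Bigl[{\sum}'a\,r_A^2\Bigr]\le X^2-\frac K3 .
\label{A2}
\end{equation}
Since $r^2\ge2rr_A-r_A^2$, Eqs.~(\ref{A1}) and (\ref{A2}) imply
\begin{equation}
M\Bigl[{\sum}'a\,r^2\Bigr]\ge X^2-\frac{2K}{3}.
\label{A3}
\end{equation}

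Fixing the spins in $A$ to values $\tau$ produces real fields on the other
sites. Represent these fields by bonds to one extra site. By switching, the
conditional covariance of $\sigma_x$ and $\sigma_y$ is the weight of the pairs
with sources $xy$ and $\emptyset$ in which the cluster of $x$ avoids the extra
site. Hence
\begin{equation}
{\rm Var}(\Phi\,|\,\tau)={\sum}'a(C)\,r_\tau(C)^2,\qquad
r_\tau(C)=\frac{Z_\tau^{A\cup C}}{Z_\tau^A},
\end{equation}
where $Z_\tau$ includes the fields.

The probability of $\tau$ is $Z^A_\tau/Z$ times the normalized Boltzmann factor
of the spins in $A$. The mean of $r_\tau(C)$ is therefore $r(C)$, and the mean of
its square is at least $r(C)^2$. The mean conditional variance is $X-v(A)$, so
$X-v(A)\ge\sum'ar^2$. Equation~(\ref{A3}) now gives
\begin{equation}
M[v(A)]\le\frac{2K}{3}.
\label{A4}
\end{equation}

For the lower bound we use the theorem of Ding, Song and Sun \cite{DSS}: the
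covariance of two spins of a ferromagnet in arbitrary real fields is at most its
value at zero field. It gives $\langle\Psi_A\sigma_u\rangle\ge\chi-\chi_u^A$.
Expanding $\langle(\Psi_A-\nu\sum_{u\in S}\sigma_u)^2\rangle\ge0$ with
$\nu\ge0$, we have
\begin{equation}
v(A)\ge2\nu\sum_{u\in S}(\chi-\chi_u^A)-\nu^2\sum_{u,v\in S}G(u,v).
\label{A5}
\end{equation}

Consider the second sum. For fixed $z$ and $w$, switching shows that the event
$u\in S$ has weight $G(z,u)G(u,w)$. To treat two points we follow
Ref.~\cite{ADC}. Let $L$ be the cluster of $v$ in a pair of sourceless currents,
and let a bar denote the average over $L$. Switching also gives
$\overline{G(z,u)-G^L(z,u)}=G(z,v)G(v,u)$.

After the sources are switched to $zu$ and $uw$, the event $u,v\in S$ has weight
\begin{equation}
\overline{G(z,u)G(u,w)-G^L(z,u)G^L(u,w)}
\le G(z,v)G(v,u)G(u,w)+G(z,u)G(u,v)G(v,w),
\end{equation}
where we used $0\le G^L\le G$. Summing over all points, with $u=v$ treated
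separately, we find
\begin{equation}
M\Bigl[\sum_{u,v\in S}G(u,v)\Bigr]\le{\cal N}\chi^2(2B-1).
\label{A6}
\end{equation}

The first sum in Eq.~(\ref{A5}) requires a preliminary estimate. Let $n$ be a
current on $D$ with sources $vw$, and $n'$ a sourceless current on $E$. Let $I$
be the weight of the event that $u$ and $w$ are connected by bonds of $D$. We
claim that
\begin{equation}
I\ge G_D(v,u)\,G_D(u,w).
\label{A7}
\end{equation}

To see this, switch the sources to $vu$ and $uw$. Then $I=G_D(v,u)G(u,w)-R$,
where $R$ is the weight with these sources in which the $D$-cluster $L$ of $w$
does not contain $u$. On that event $L$ does not contain $v$ either. Summing $n$
outside $L$ gives
\begin{equation}
R=\sum_{L\not\ni u}R(L)\,G_D^L(v,u),
\end{equation}
where $R(L)$ is the weight of the cluster $L$ when $\partial n=\emptyset$ and
$\partial n'=uw$. One more switching gives
$\sum_{L\not\ni u}R(L)=G(u,w)-G_D(u,w)$. Since $G^L_D\le G_D$, Eq.~(\ref{A7})
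follows.

We now compare two ways of continuing a path from $z$. This step is modeled on
an argument for loop-erased random walks \cite{LyPS}. Order the bonds and explore
$n$ from $v_0=z$. At the current site, inspect in order the bonds not yet
inspected, and cross the first one on which $n$ is odd. For an initial segment
$\gamma=(v_0,\dots,v_k)$, let $D_\gamma$ be the set of bonds still uninspected,
and put $A_j=\{v_0,\dots,v_j\}$ and $A_{-1}=\emptyset$. Every inspected bond
touches $A_{k-1}$.

The segment $\gamma$ prescribes only the parities of $n$ on the inspected bonds.
Thus, for any $y$, the currents with sources $zy$ whose exploration begins with
$\gamma$ have weight
\begin{equation}
\rho(\gamma)\,G_{D_\gamma}(v_k,y),
\end{equation}
with $\rho(\gamma)\ge0$ independent of $y$. On $D_\gamma$ they are currents with
sources $v_ky$.

Fix $u$ and $0<s<1$. Let $\Gamma$ be the set of segments for which
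\begin{equation}
\chi_u^{A_k}\le s\chi<\chi_u^{A_{k-1}}.
\end{equation}
Since $\chi_u^{A_j}$ is nonincreasing in $j$, an exploration has at most one
initial segment in $\Gamma$. If the sources are $zu$, the exploration must reach
$u$, and then $\chi_u^{A_j}=0$. In that case there is exactly one such segment,
so
\begin{equation}
\sum_{\gamma\in\Gamma}\rho(\gamma)\,G_{D_\gamma}(v_k,u)=G(z,u).
\label{A8}
\end{equation}

Return to the sources $zw$. If the exploration begins with $\gamma\in\Gamma$,
then $A\supset A_k$, and so $\chi_u^A\le s\chi$. By Eq.~(\ref{A7}), the weight of
beginning with $\gamma$ and also having $u\in S$ is at least
$\rho(\gamma)G_{D_\gamma}(v_k,u)G_{D_\gamma}(u,w)$. Moreover,
$\sum_wG_{D_\gamma}(u,w)\ge\chi_u^{A_{k-1}}>s\chi$. Summing over $w$, $\gamma$
and $z$ with the help of Eq.~(\ref{A8}), we obtain
\begin{equation}
M\bigl[\,{\bf 1}(u\in S,\ \chi_u^A\le s\chi)\,\bigr]\ge s\chi^2 .
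\end{equation}
Multiply by $\chi$, integrate over $s$ and sum over $u$. The result is
\begin{equation}
M\Bigl[\sum_{u\in S}(\chi-\chi_u^A)\Bigr]\ge\frac12{\cal N}\chi^3 .
\label{A9}
\end{equation}

Finally, Eqs.~(\ref{A4}), (\ref{A5}), (\ref{A6}) and (\ref{A9}) combine to give
\begin{equation}
\frac23\kappa\ge\nu\chi^3-\nu^2\chi^2(2B-1).
\end{equation}
The choice $\nu=\chi/[2(2B-1)]$ yields Eq.~(\ref{ising}).

\end{document}
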